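# Orthogonal geodesic chords and brake orbits in $m$-dimensional disks: a counterexample and a multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giambò, Giannoni and Piccione stated that every strongly concave Riemannian $m$-disk contains two geometrically distinct orthogonal geodesic chords. We show by an explicit and elementary example that this is false for every $m\ge2$. We then prove directly its principal application, Seifert's conjecture on brake orbits in dimension $2$. For $m\ge3$ the same proof gives two brake orbits, unless the only brake orbit is degenerate.

## 1. Introduction

This paper began as a search for a simpler proof of the main theorem of [10]. No proof at full strength can exist, because the statement is false. We give a counterexample, and then recover by another method the application to planar Hamiltonian systems. We first fix the terminology.

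### 1.1. Chords in Riemannian manifolds with boundary

Let $(M,g)$ be a Riemannian manifold of dimension $m\ge2$. Let $\Omega=\{\phi<0\}$, where $\phi$ is smooth and has $0$ as a regular value. The set $\overline\Omega$ is *strongly concave* if the Hessian $\mathrm H^\phi$ is negative definite on $T(\partial\Omega)$. Equivalently, the second fundamental form of $\partial\Omega$ in the inward direction is negative definite.

An *orthogonal geodesic chord* (OGC) is a nonconstant geodesic $\gamma:[a,b]\to\overline\Omega$ with $\gamma(]a,b[)\subset\Omega$ that meets $\partial\Omega$ orthogonally at both ends. Curves are *geometrically distinct* if their images differ.

According to [10, Theorem 1.6], if $\overline\Omega$ is strongly concave and homeomorphic to the $m$-disk, then it contains two geometrically distinct OGCs. Our first result refutes this.

**Theorem 1.1.** *Let $m\ge2$, let $g_0$ be the Euclidean metric of $\mathbb R^m$, and set*
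$$\phi(x)=(|x|^2-1)^2-x_m,\qquad \Omega=\{\phi<0\},\qquad g_\varepsilon=\big(1-2\kappa\varepsilon\exp(\phi/\varepsilon)\big)\,g_0 .$$
*Fix $\kappa$ large enough. For all small $\varepsilon>0$, the set $\overline\Omega$ has smooth boundary, is homeomorphic to the $m$-disk, is strongly concave for $g_\varepsilon$, and contains exactly one OGC up to parameterization.*

The metric is real analytic near $\overline\Omega$. It can be changed away from $\overline\Omega$ into a complete metric on $\mathbb R^m$.

### 1.2. Earlier work

Bos [4] found $m$ OGCs in every convex Riemannian $m$-disk, and gave a nonconvex planar domain with none. His example suggested ours. The convexity assumption is weakened in [11].

The closest precedent for Theorem 1.1 is the preprint [9]. It proposes an off-center ball, with the Jacobi metric of the harmonic oscillator, as a strongly concave disk with one OGC. From this it derives a potential well with one brake orbit. That example does not work. The proof of [9, Lemma 2.2] solves $\cos\phi_1=\cos(T+\phi_1)$ by $T=2\pi-\phi_1$ instead of $T=2\pi-2\phi_1$. It thereby misses chords of the form $(a\sin t,\ \epsilon\cos t_0\cos t)$, $|t|\le t_0$, in the ball centered at $(0,\epsilon)$.

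### 1.3. Brake orbits and the Seifert conjecture in dimension 2

Consider a Hamiltonian of class $C^2$ on $\mathbb R^{2m}$,
$$H(p,q)=\tfrac12\sum a^{ij}(q)p_ip_j+V(q),$$
with $(a^{ij})$ positive definite. A *brake orbit* is a nonconstant solution whose momentum vanishes at two different times. We call it *degenerate* if its arc between consecutive rest points is a degenerate critical point of the action (4.2).

Seifert [19] conjectured that a potential well homeomorphic to the $m$-disk carries $m$ brake orbits; see [17] for the even convex case. In [10, Theorem 1.9], two brake orbits are deduced from the statement refuted above. We prove the following independently.

**Theorem 1.2.** *Let $m\ge2$ and let $D$ be the closure of $\{V<E\}$. Assume that $D$ is homeomorphic to the $m$-disk and that $dV\ne0$ on $\partial D$. Then there is a brake orbit of energy $E$. If it is geometrically unique, then $m\ge3$ and the orbit is degenerate. In particular, Seifert's conjecture holds for $m=2$.*

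We do not settle the case of a single degenerate orbit when $m\ge3$. The preprint [12] presents a proof of the whole conjecture, through a theorem on OGCs with an additional hypothesis. We neither use that work nor make any claim about it.

## 2. Main ideas of the proofs

### 2.1. The counterexample

In the Euclidean metric, $\overline\Omega$ is a rounded crescent rotated about its axis, and only one segment in it is normal to the boundary at both ends. A force concentrated near $\partial\Omega$ makes the boundary strongly concave. This resembles the approximation of billiards by steep potentials in [3], but our force stays bounded. It therefore cannot reflect trajectories, and in the limit every OGC is straight. An angular momentum identity then gives exact uniqueness. Section 3 contains the whole proof.

### 2.2. The multiplicity theorem

We use the free-time action on paths with free endpoints; see [7] for this functional. Suppose that there is only one brake orbit. The argument has three steps.

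1. The homology class of the constant paths is a boundary, and we show that it already bounds at the level of the orbit. A Floer-theoretic approach to the existence of brake orbits is in [16].
2. The Leibniz rule for the concatenation product then gives a nonzero class at the level of every iterate. The product is that of Chas and Sullivan [6], filtered as in [13] and adapted to paths as in [15].
3. We represent these classes by explicit cycles, and show that a high iterate vanishes by letting its two halves move independently. This adapts ideas of Bangert and Klingenberg [2] and Hingston [14].

Only the first step requires $m=2$ or nondegeneracy.

## 3. A strongly concave disk with one chord

Write $x=(y,z)\in\mathbb R^{m-1}\times\mathbb R$, $e=(0,1)$ and $w=|x|^2-1$. In this section norms and derivatives are Euclidean, so that
$$\phi=w^2-z,\qquad \nabla\phi=4wx-e .$$

If $\phi=0$ and $\nabla\phi=0$, then $y=0$, $4wz=1$ and $z=w^2$. Thus $w>0$ and $z=4^{-2/3}<1$, which contradicts $w=z^2-1$. So $\partial\Omega$ is smooth and $\overline\Omega=\{\phi\le0\}$.

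The map $x\mapsto(y,w)$ is a homeomorphism of $\{z\ge0\}$ onto $\{|y|^2\le1+w\}$. It carries $\overline\Omega$ onto the compact convex body $\{|y|^2+w^4-w\le1\}$. Hence $\overline\Omega$ is a disk, and it meets the axis $\{y=0\}$ in a segment $\sigma=[z_-e,z_+e]$ whose interior lies in $\Omega$. Since $\phi(e)<0$, and $\phi(ze)\ge\frac9{16}-\frac12>0$ for $0\le z\le\frac12$, we have
$$\tfrac12<z_-<1. \tag{3.1}$$

**Lemma 3.1.**

1. *The only segment in $\overline\Omega$ that is normal to $\partial\Omega$ at both ends is $\sigma$.*
2. *If a line is normal to $\partial\Omega$ at some point, then every zero of $\phi$ on that line has multiplicity at most two.*

*Proof.* (1) At a boundary point on the axis, the normal line is the axis. At any other boundary point, the normal line is parallel to the axis if $w=0$, and meets it exactly at $e/(4w)$ if $w\ne0$.

So the two ends of a doubly normal segment other than $\sigma$ have the same $w$. They then have the same $z=w^2$ and the same $|y|$. The segment is therefore orthogonal to $e$, which gives $4wz=1$ and $z=4^{-2/3}<\frac12$. Since its line meets the axis, its midpoint is $ze$. By (3.1) this point is not in $\overline\Omega$.

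(2) Write the line as $p+tv$, with $|v|=1$ and $p\perp v$. Then
$$\phi(p+tv)=(t^2+|p|^2-1)^2-\langle v,e\rangle t-\langle p,e\rangle$$
is a monic quartic with no cubic term. If $a$ is a zero of multiplicity at least three, this quartic equals
$$(t-a)^3(t+3a)=t^4-6a^2t^2+8a^3t-3a^4 .$$
Comparing coefficients,
$$|p|^2=1-3a^2,\qquad \langle v,e\rangle=-8a^3,\qquad \langle p,e\rangle=12a^4 .$$
The point where the line is normal is a simple zero. So $a\neq0$ and that point is $t=-3a$, where $w=6a^2$. There $\nabla\phi$ is parallel to $v$, and hence
$$0=\langle\nabla\phi,p\rangle=24a^2(1-3a^2)-12a^4=12a^2(2-7a^2).$$
Thus $a^2=\frac27$. But $|8a^3|=|\langle v,e\rangle|\le1$ gives $a^2\le\frac14$, a contradiction. ∎

*Proof of Theorem 1.1.* Fix $\kappa$ with $\kappa|\nabla\phi|^2>\|D^2\phi\|$ on $\partial\Omega$, and let $2\kappa\varepsilon<1$. By the Maupertuis principle, the $g_\varepsilon$-geodesics are, up to parameterization, the solutions of
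$$\ddot x=-\lambda\nabla\phi(x),\qquad |\dot x|^2=1-2\varepsilon\lambda,\qquad\text{where }\lambda=\kappa\exp(\phi(x)/\varepsilon). \tag{3.2}$$
In $\overline\Omega$ we have $0<\lambda\le\kappa$. Along a solution,
$$(\phi\circ x)''=D^2\phi(\dot x,\dot x)-\lambda|\nabla\phi|^2. \tag{3.3}$$

*Step 1: concavity.* On $\partial\Omega$ we have $\lambda=\kappa$, so (3.3) is negative there. At a point of tangency $(\phi\circ x)'=0$, and the sign of the second derivative does not depend on the parameterization. Hence $\overline\Omega$ is strongly concave.

The axis is invariant under (3.2), and $g_\varepsilon$ is conformal to $g_0$, so $\sigma$ is an OGC. Now let $\varepsilon_n\to0$, and let $x_n:[0,T_n]\to\overline\Omega$ be OGCs for $g_{\varepsilon_n}$, parameterized as in (3.2). It suffices to show that some $x_n$ lies on the axis.

*Step 2: the limit is $\sigma$.* The accelerations $\ddot x_n$ are uniformly bounded, and $(\phi\circ x_n)'(0)$ is negative and bounded away from $0$. So $T_n$ is bounded away from $0$. Along a subsequence, $T_n\to T\in\,]0,\infty]$ and $x_n\to x$ in $C^1$ on compact subsets of $[0,T[$.

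The curve $x$ has unit speed, lies in $\overline\Omega$, and starts along the inward normal. It satisfies $\ddot x=0$ wherever $\phi(x)<0$, because $\lambda\to0$ locally uniformly in $\Omega$. In particular it agrees with $\ell(t)=x(0)+t\dot x(0)$ for small $t$.

Suppose that there is a largest $t_1<T$ with $x=\ell$ on $[0,t_1]$. Then $\phi(x(t_1))=0$, and $(\phi\circ x)'(t_1)=0$ because $\phi\circ x\le0$. By Lemma 3.1(2), $t_1$ is a zero of $\phi\circ\ell$ of multiplicity exactly two. As $\phi\circ\ell\le0$ to the left of $t_1$, we get $D^2\phi(\dot x,\dot x)<0$ at $t_1$.

By (3.3), there is $c>0$ such that $(\phi\circ x_n)''\le-c$ on a fixed neighborhood of $t_1$, for large $n$. So $\phi\circ x$ is strictly concave there, and negative except at $t_1$. Being $C^1$, the curve $x$ continues straight through $t_1$. This contradicts the choice of $t_1$.

Thus $x=\ell$, and so $T<\infty$. The bound on the accelerations gives $x_n(T_n)\to\ell(T)$ and $\dot x_n(T_n)\to\dot\ell$. By Lemma 3.1(1), $\ell([0,T])=\sigma$. Reversing the curves if necessary, we may assume that $x_n(0)\to z_-e$. By (3.1) and dominated convergence,
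$$w(x_n(0))<0\ \text{ for large }n,\qquad T_n\int_0^{T_n}4\lambda|w|\,dt\to0. \tag{3.4}$$

*Step 3: exact uniqueness.* Fix a large $n$. There are $\mu_0,\mu_1>0$ with $\dot x_n(0)=-\mu_0\nabla\phi$ and $\dot x_n(T_n)=\mu_1\nabla\phi$. Each of the first $m-1$ coordinates $u$ of $x_n$ satisfies
$$\ddot u=-4\lambda wu,\qquad \dot u(0)=-4\mu_0\,w(x_n(0))\,u(0).$$
If $u(0)=0$, then $u\equiv0$. Otherwise we may assume by symmetry that $u(0)>0$, and then $\dot u(0)>0$.

We claim that $u>0$ on $[0,T_n]$. If not, let $t_2$ be its first zero, and let $t_1\in\,]0,t_2[$ be a maximum point of $u$ on $[0,t_2]$. Integrating twice from $t_1$ gives
$$u(t_1)\le u(t_1)\;T_n\int_0^{T_n}4\lambda|w|\,dt,$$
which contradicts (3.4).

Now set $J=u\dot z-z\dot u$. Since $u\,\partial_z\phi-z\,\partial_u\phi=-u$, we obtain
$$J(0)=\mu_0u(0)>0,\qquad \dot J=\lambda u>0,\qquad J(T_n)=-\mu_1u(T_n)<0 .$$
This is impossible. So every such $u$ vanishes identically, and $x_n$ lies on the axis. ∎

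## 4. The functional framework

The rest of the paper proves Theorem 1.2. We take $E=0$ and write $\Sigma=\partial D$ and $g=(a^{ij})^{-1}$. Gradients and Hessians now refer to $g$. Homology is singular, with coefficients in $\mathbb Z_2$.

### 4.1. The action

Brake orbits of energy $0$ lie in $D$, so we may change the system away from $D$. Approximate $\Sigma$ by a smooth hypersurface $\Sigma'$. Identify a thin neighborhood of $\Sigma$ with $\Sigma'\times\,]0,\infty[$, in such a way that the last coordinate $r$ satisfies $\partial_rV>0$, and $V>0$ for $r\ge1$. Let $M\subset\mathbb R^m$ be the union of $D$ and this neighborhood.

On $\{1\le r\le2\}$, interpolate $g$ to a product metric and $V$ to a large multiple of $r^2$, keeping $\partial_rV>0$. Then $(M,g)$ is complete, $D=\{V\le0\}$, and $\mathrm H^V$ is bounded. For suitable $c_0,c_1>0$ we also have
$$|\nabla V|^2\ge c_0+c_1V\quad\text{on }M. \tag{4.1}$$

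Let $\Lambda$ be the space of $H^1$ paths $q:[0,T]\to M$, with $T>0$ arbitrary. Writing $x(s)=q(sT)$ and using the coordinates $(x,\log T)$, we regard it as the complete Hilbert manifold $H^1([0,1],M)\times\mathbb R$. The action
$$S=K+U,\qquad K=\tfrac12\int_0^Tg(\dot q,\dot q)\,dt,\qquad U=-\int_0^TV(q)\,dt \tag{4.2}$$
is of class $C^2$. It is additive under concatenation $*$ and invariant under reversal $q\mapsto\bar q$. Its critical points are the solutions of energy $0$ that are at rest at both ends. Its Hessians at these points are compact perturbations of coercive forms. We set $\Lambda^a=\{S<a\}$.

**Lemma 4.1.** *$S$ satisfies the Palais–Smale condition at every level $c>0$.*

*Proof.* Along a Palais–Smale sequence, $\partial S/\partial\log T=U-K\to0$. Hence $K,U\to c/2$. It follows that $T$ is bounded away from $0$ and that the paths eventually meet $D$.

Since $\|x'\|_{L^2}^2=2KT$, the field $\nabla V\circ x$ has $H^1$ norm $O(\sqrt T)$. The derivative of $S$ along it is
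$$\int_0^T\big(\mathrm H^V(\dot q,\dot q)-|\nabla V|^2\big)\,dt .$$
Therefore $\int_0^T|\nabla V|^2dt=O(\sqrt T)$. Now (4.1) gives $c_0T\le c_1U+O(\sqrt T)$, so $T$ is bounded.

Along a subsequence, the durations converge and the paths $x_n$ converge weakly and uniformly to some $x$. Testing $dS$ on $x_n-x$ gives strong convergence. ∎

### 4.2. Facts from Morse theory

For an isolated critical point $c$ of a $C^2$ function $f$, at level $a$, put
$$C_*(f,c)=H_*\big(\{f<a\}\cup\{c\},\{f<a\}\big).$$
We use three standard results; see [5, Chapter I, §§3–5] and [18, Chapter 8].

**(M1)** Let $f$ be defined on a complete Hilbert manifold and satisfy the Palais–Smale condition on $[a,b]$. Suppose that it has no critical value in $]a,b[$, and a finite critical set $Z$ at level $a$. Then $\{f<b\}$ deforms into $\{f<a\}\cup Z$ by a homotopy that fixes $Z$ and does not increase $f$.

**(M2)** Suppose that the Hessian at $c$ is Fredholm, with finite Morse index $i$. Then $C_q(f,c)\cong C_{q-i}(\hat f,0)$, where $\hat f$ is the Lyapunov–Schmidt reduction of $f$ to the kernel. In particular $C_q=0$ for $q<i$. Moreover $C_i=\mathbb Z_2$ if $\hat f$ has a local minimum at $0$, and $C_i=0$ otherwise. In the first case we say that $c$ has *minimum type*. This includes all nondegenerate critical points.

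**(M3)** If $f$ is defined on an open subset of $\mathbb R^d$ and $C_d(f,c)\ne0$, then $c$ is a strict local maximum.

We also need an immediate consequence of the implicit function theorem.

**(M4)** Suppose that the Hessian at $c$ is coercive on a closed subspace $E^+$. Near $c$, the function $f$ is strictly convex on each slice parallel to $E^+$. It has one minimizer there, which depends in a $C^1$ way on the slice. Moving each point linearly to the minimizer of its slice does not increase $f$.

### 4.3. Low sublevels

Let $N_\delta$ be the open set of paths that meet $\{V>-\delta\}$, and put $N=N_0$. Paths in $D$ have nonnegative action, so $\Lambda^0\subset N$.

**Lemma 4.2.**

1. *If $a\le0$ and $a\le b\le\infty$, the inclusion $\Lambda^a\subset\Lambda^b\cap N$ is a homology isomorphism.*
2. *$H_*(\Lambda,\Lambda^0)=0$.*
3. *If $A>0$ and $S$ has no critical value in $]0,A[$, then $H_*(\Lambda^A,\Lambda^0)\cong\mathbb Z_2$. Its generator $\mathbf 1$ has degree $m$ and is represented by the constant paths of a fixed small duration.*

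*Proof.* (1) Put $V_+=\max(V,0)$. For $\lambda\ge0$, reparameterize each path by $d\tilde t=(1+\lambda V_+(q))\,dt$. This continuous deformation preserves $N$ and lowers the action by at least $\lambda\int V_+(q)^2dt$. It therefore pushes every compact subset of $N$ into $\Lambda^a$.

(2) Take a compactly supported vector field on $M$ that equals $\partial_1$ near $D$. Prolong each path along this field for a time increasing from $0$ to a number larger than the Euclidean diameter of $D$. This deforms $\Lambda$ into $N$ and preserves $N$. Now apply (1).

(3) Constant paths of small duration define a map
$$H_*(D,\Sigma)\cong H_*(M,M\setminus D)\longrightarrow H_*(\Lambda^A,\Lambda^0)\cong H_*(\Lambda^A,\Lambda^A\cap N).$$
We show that it is bijective. By (M1), $H_*(\Lambda^\varepsilon,\Lambda^0)\cong H_*(\Lambda^A,\Lambda^0)$ for $0<\varepsilon<A$.

*Surjectivity.* Let $\psi_s$ be the flow of $\nabla V$, and let $b=2\sup\|\mathrm H^V\|$. The deformation $\Psi_s(x,T)=(\psi_s\circ x,e^{bs}T)$, $s\ge0$, preserves $N$. It satisfies $K\circ\Psi_s\le K$ and $U\circ\Psi_s\le e^{bs}U$, and hence $S\circ\Psi_s\le e^{bs}S$. Fix $\delta>0$ with $\Psi_1(N_{3\delta})\subset N$.

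Let $c$ be a cycle of $(\Lambda^\varepsilon,\Lambda^0)$, with $\varepsilon$ small. After subdivision, $c=c'+c''$, where $c''$ lies in $N_{2\delta}$ and the paths of $c'$ stay in $\{V<-\delta\}$. The latter paths have $K<\varepsilon$ and $T<\varepsilon/\delta$, so their length is $O(\varepsilon)$.

Contract these paths linearly to their initial points, and then change their durations to $\varepsilon$. The action stays $O(\varepsilon)$, and paths in $N_{2\delta}$ stay in $N_{3\delta}$. Thus $c$ is homologous to a cycle of constant paths in $(\Lambda^{C\varepsilon},\Lambda^{C\varepsilon}\cap N_{3\delta})$, with $C$ independent of $\varepsilon$. Applying $\Psi_1$ gives the same conclusion in $(\Lambda^A,\Lambda^A\cap N)$.

*Injectivity.* Fix an open ball $B$ with center $p$ and closure in the interior of $D$. Let $Z$ be the set of paths in $\Lambda^\varepsilon\setminus N$ that start at $p$. It is closed in $\Lambda^\varepsilon$. For small $\varepsilon$ it lies in the open set $O$ of paths of $\Lambda^\varepsilon$ that stay in $B$. Excision and evaluation at the initial point give
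$$H_m(\Lambda^\varepsilon,\Lambda^0)\to H_m(\Lambda^\varepsilon,\Lambda^\varepsilon\setminus Z)\cong H_m(O,O\setminus Z)\to H_m(B,B\setminus\{p\}).$$
This composition sends $\mathbf 1$ to the generator. ∎

By (M1), parts (2) and (3) would be incompatible if $S$ had no critical point. So a brake orbit exists.

## 5. The iterates of a unique brake orbit

**From now on we assume that the brake orbit is geometrically unique.** Let $\omega:[0,T_0]\to D$ be its arc between consecutive rest points $P$ and $Q$, and put $A=S(\omega)>0$. We have $P\ne Q$: otherwise $\omega=\bar\omega$, and $\omega$ would stop at time $T_0/2$.

The critical values of $S$ are the numbers $kA$, $k\ge1$. At level $kA$ there are exactly two critical points, each with $k$ factors:
$$\omega_k^P=\omega*\bar\omega*\omega*\cdots,\qquad \omega_k^Q=\bar\omega*\omega*\bar\omega*\cdots .$$

For $k\ge0$, set
$$G_k=H_*(\Lambda^{(k+1)A},\Lambda^{kA}),$$
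and let $d:G_{k+1}\to G_k$ be the connecting homomorphism. By (M1) and Lemma 4.2(1), either level may be lowered by any amount less than $A$ without changing $G_k$. We have $G_0=\mathbb Z_2\mathbf 1$. For $k\ge1$, (M1) and excision give
$$G_k=G_k^P\oplus G_k^Q,\qquad G_k^P=C_*(S,\omega_k^P),\quad G_k^Q=C_*(S,\omega_k^Q).$$

### 5.1. The Morse index

Each rest point contributes one unit to the index; compare [1]. To make this precise, let $\gamma$ be $\omega_k^P$ or $\omega_k^Q$, and let $I$ be the fixed-time second variation along $\gamma$. Let $\iota(\gamma)$ be the index of $I$ on the fields that are tangent to $\Sigma$ at the times $0,T_0,\dots,kT_0$.

**Lemma 5.1.** *We have $\operatorname{ind}\gamma=k+1+\iota(\gamma)\ge\operatorname{ind}\omega+k-1$.*

*Proof.* Describe tangent vectors at $\gamma$ by pairs $(\xi,\tau)$, corresponding to the variations $(\gamma+\epsilon\xi)|_{[0,kT_0+\epsilon\tau]}$. Both $\dot\gamma$ and $V$ vanish at the endpoint. Expanding in $\epsilon$ therefore gives the Hessian
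$$B\big((\xi,\tau),(\xi,\tau)\big)=I(\xi,\xi)-2\tau\,dV(\xi(kT_0)). \tag{5.1}$$

For $0\le l\le k$, let $\zeta_l$ equal $\dot\gamma$ on $[lT_0,kT_0]$ and $0$ before. The field $\dot\gamma$ solves the linearized equation, and $\ddot\gamma=-\nabla V$ at rest points. Integration by parts gives
$$I(\zeta_l,\xi)=dV(\xi(lT_0))-dV(\xi(kT_0)).$$
Hence the vectors $v_l=(-\zeta_l,1)$ satisfy
$$B\big(v_l,(\xi,\tau)\big)=-dV(\xi(lT_0)).$$

These $k+1$ functionals are independent, and they vanish on every $v_j$. So $B$ splits off $k+1$ hyperbolic planes, and its index is $k+1$ plus its index on the common kernel of the functionals. On that kernel $B=I$, which proves the equality.

Extending fields along $\omega$ by successive reflections shows that $\iota(\gamma)\ge\iota(\omega)$. This proves the inequality. ∎

### 5.2. The first critical level

**Lemma 5.2.** *If $m=2$, or if $\omega$ is nondegenerate, there is $\alpha\in G_1^P$ of degree $m+1$ with $d\alpha=\mathbf 1$.*

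*Proof.* Suppose first that $\omega$ has minimum type; this covers the nondegenerate case. Let $i=\operatorname{ind}\omega$, and let $\alpha$ be the nonzero element of $G_1^P$ in degree $i$. It suffices to show that $d\alpha\neq0$.

If $d\alpha=0$, then $\alpha$ lifts to $H_i(\Lambda^{2A},\Lambda^0)$. By Lemma 5.1 and (M2), $G_k$ vanishes in degree $i+1$ for $k\ge3$. So $H_i(\Lambda^{3A},\Lambda^0)$ injects into $H_i(\Lambda,\Lambda^0)=0$. It follows that $\alpha=d\beta$ for some $\beta\in G_2$ of degree $i+1$.

In that degree, each of $G_2^P$ and $G_2^Q$ is $0$ or $\mathbb Z_2$, again by Lemma 5.1 and (M2). Reversal fixes $\omega_2^P$ and $\omega_2^Q$, so it fixes $\beta$, and hence $\alpha$. This is impossible, because reversal exchanges $G_1^P$ and $G_1^Q$.

Now let $m=2$. If $d\neq0$ on $G_1$, reversal shows that $d\ne0$ on $G_1^P$, and we are done. Otherwise $\mathbf 1$ is nonzero in $H_2(\Lambda^{2A},\Lambda^0)$. By Lemma 4.2(2), some $G_k$ with $k\ge2$ is then nonzero in degree $3$. Lemma 5.1 and (M2) force $k=2$, and show that $\omega_2^P$ or $\omega_2^Q$ has minimum type.

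Reversal is an orthogonal involution of $H^1([0,1],\mathbb R^m)\times\mathbb R$. The map $q\mapsto q*\bar q$ identifies $\Lambda$ with the set of fixed paths, and doubles the action. By uniqueness in the Lyapunov–Schmidt reduction, the reduced function of $2S$ at $\omega$ is a restriction of the reduced function of $S$ at $\omega_2^P$. The same holds for $\bar\omega$ and $\omega_2^Q$. So $\omega$ has minimum type, and the first case applies. ∎

### 5.3. Products

The next proposition is proved in Appendix A. In it, classes of $G_k$ are represented by cycles of $(\Lambda^{kA+\varepsilon},\Lambda^{kA-\varepsilon})$, with $\varepsilon>0$ small.

**Proposition 5.3.** *There are bilinear products $\bullet:G_j\times G_k\to G_{j+k}$, of degree $-m$, with the following properties.*

1. *$d(\beta\bullet\beta')=d\beta\bullet\beta'+\beta\bullet d\beta'$ when $j,k\ge1$.*
2. *Let $J$ be a point or a compact interval, and let $C\subset M$ be a compact topological $m$-manifold with boundary. Suppose that $\beta$ is represented by a map $f:J\times C\to\Lambda$ such that $f(s,p)$ ends at $p$. Suppose that $\beta'$ is represented by a cycle $c'$ whose paths start in the interior of $C$. Then $\beta\bullet\beta'$ is represented by the image of $J\times c'$ under $(s,q)\mapsto f(s,q(0))*q$.*
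3. *$\mathbf 1$ is a two-sided unit.*
4. *$G_1^P\bullet G_k\subset G_{k+1}^P$ and $G_1^Q\bullet G_k\subset G_{k+1}^Q$ for all $k\ge0$.*

**Assume from now on that a class $\alpha$ as in Lemma 5.2 exists.** Its reverse $\bar\alpha\in G_1^Q$ also satisfies $d\bar\alpha=\mathbf 1$. Define
$$\alpha_1^P=\alpha,\qquad \alpha_1^Q=\bar\alpha,\qquad \alpha_{k+1}^P=\alpha\bullet\alpha_k^Q,\qquad \alpha_{k+1}^Q=\bar\alpha\bullet\alpha_k^P .$$
The classes $\alpha_k^P\in G_k^P$ and $\alpha_k^Q\in G_k^Q$ have degree $m+k$.

**Lemma 5.4.** *All the classes $\alpha_k^P$ and $\alpha_k^Q$ are nonzero.*

*Proof.* We have $d\alpha_{k+1}^P=\alpha_k^Q+\alpha\bullet d\alpha_k^Q$. The first term lies in $G_k^Q$ and the second in $G_k^P$. So $\alpha_k^Q\ne0$ implies $\alpha_{k+1}^P\ne0$. The same holds with $P$ and $Q$ exchanged, and the lemma follows by induction. ∎

**Corollary 5.5.** *The form $I$ is positive definite on the fields along $\omega$ that vanish at $T_0/2$ and are tangent to $\Sigma$ at both ends.*

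*Proof.* By Lemmas 5.1 and 5.4 and (M2), every iterate has $\iota\le m-1$.

Consider the fields along $\omega$ with $\xi(0)=0$ and $\xi(T_0)\in T_Q\Sigma$. If one of them had $I(\xi,\xi)<0$, reflection would give $k$ negative fields along $\omega_{2k}^P$, supported in nonoverlapping intervals. This is impossible for $k\ge m$. So $I\ge0$ on these fields.

Any such field with $I(\xi,\xi)=0$ therefore solves the linearized equation. If it also vanishes on $[0,T_0/2]$, it is zero. This proves positivity on the second half of $\omega$. The first half is treated symmetrically. ∎

## 6. An explicit cycle

Let $B_r$ be the closed ball of radius $r$ about $0$ in $\mathbb R^{m-1}$.

**Proposition 6.1.** *There is a continuous map $\Gamma(y,s,s')$, from a neighborhood of $0$ in $\mathbb R^{m-1}\times\mathbb R^2$ into $\Lambda$, such that:*

1. *$\Gamma(0)=\omega$, and $S\circ\Gamma<A$ elsewhere;*
2. *$\Gamma(y,s,s')$ runs from $a(y,s)$ to $b(y,s')$, where $a$ and $b$ are continuous and injective;*
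3. *the restriction of $\Gamma$ to any small box $B_r\times[-\rho,\rho]\times[-\rho',\rho']$ represents $\alpha$.*

*Proof.* Shift time so that $\omega$ is defined on $[-T_0/2,T_0/2]$. Let $\Pi$ be an affine hyperplane through $\omega(0)$ transverse to $\dot\omega(0)$, with coordinates $y$ centered at $\omega(0)$.

Let $\Lambda'$ be the space of marked paths $q:[-T_1,T_2]\to M$ with $T_1,T_2>0$ and $q(0)\in\Pi$. Rescaling each half to a unit interval identifies $\Lambda'$ with an open subset of an affine Hilbert space, on which $S$ is $C^2$. Forgetting the mark is a continuous map $\Lambda'\to\Lambda$ that preserves $S$.

*Step 1: $\alpha$ comes from $\Lambda'$.* Apply (M4) in $\Lambda$ to the fixed-time variations supported in a short interval about the midpoint. The minimizers solve the equation of motion on that interval, so they are $C^1$-close to $\omega$ there. On that interval they cross $\Pi$ exactly once, and transversally. Marking the crossing lifts them continuously to $\Lambda'$. Hence $\alpha$ is the image of a nonzero element of $C_{m+1}(S|_{\Lambda'},\omega)$.

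*Step 2: a family of broken orbits.* As in (5.1), the Hessian on the fiber $\{y=0\}$ is
$$I(\xi,\xi)-2\tau_1\,dV(\xi(-T_0/2))-2\tau_2\,dV(\xi(T_0/2)),\qquad \xi(0)=0 .$$
By Corollary 5.5, it is the sum of two hyperbolic planes and a positive definite form. So it is nondegenerate, of index $2$.

By the implicit function theorem, each nearby fiber contains a critical point $\gamma_y$ of the restricted action, depending continuously on $y$, with $\gamma_0=\omega$. Both halves of $\gamma_y$ are solutions of energy $0$. They are at rest at their outer ends $P_y,Q_y\in\Sigma$.

The solution leaving $P_y$ from rest meets $\Pi$ only once at a time close to $T_0/2$. So $y\mapsto P_y$ is injective, and likewise $y\mapsto Q_y$.

*Step 3: $S(\gamma_y)<A$ for $y\ne0$.* In the tangent space of the fiber, choose a closed subspace $E^+$ of codimension $2$ on which the Hessian is coercive. Let $\pi=(y,u)$ be an affine map onto $\mathbb R^{m-1}\times\mathbb R^2$ with $\pi^{-1}(0)=\omega+E^+$. Let $F$ be the $C^2$ function obtained by minimizing $S$ on the slices of $\pi$ near $\omega$.

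At a critical point of $S|_{\Lambda'}$ near $\omega$, the two velocities at the mark have the same length and the same component tangent to $\Pi$. They also point to the same side of $\Pi$. So they agree, and the critical point is $\omega$. Thus $0$ is an isolated critical point of $F$.

By (M4), $\pi$ induces an isomorphism $C_*(S|_{\Lambda'},\omega)\cong C_*(F,0)$. By Step 1 and (M3), $F$ has a strict local maximum at $0$. Therefore
$$C_{m+1}(F,0)=H_{m+1}(\mathbb R^{m+1},\mathbb R^{m+1}\setminus\{0\})=\mathbb Z_2. \tag{6.1}$$
Since $\gamma_y$ is critical along $E^+$, it is the minimizer of its slice. Hence $S(\gamma_y)=F(\pi(\gamma_y))<A$ for $y\ne0$.

*Step 4: moving the ends.* Fix a vector $v$ with $dV_P(v)>0$. For $s\ge0$, let $a(y,s)$ be the point reached by $\gamma_y$ at time $s$ after its start. For $s<0$, set $a(y,s)=P_y+|s|^3v$. This prolongs $\gamma_y$ backwards, outside $D$. Define $b(y,s')$ in the same way from $\bar\gamma_y$. Let $\Gamma(y,s,s')$ be the part of the prolonged curve from $a(y,s)$ to $b(y,s')$.

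Along $s\mapsto a(y,s)$, the Lagrangian is positive for small $s>0$. For small $s<0$ it is at most $Cs^4-c|s|^3<0$, with $c,C>0$ independent of $y$. So moving either end in either direction strictly lowers the action. With Step 3, this proves (1).

Let $q(s,p)$ be the solution leaving $p\in\Sigma$ from rest. The map $(t,p)\mapsto q(\sqrt t,p)$ is $C^1$ up to $t=0$. There its $t$-derivative is $-\frac12\nabla V(p)$, which is transverse to $\Sigma$. So this map is locally injective, and $a$ is injective for $s\ge0$, with values in $D$. For $s<0$ it is injective with values outside $D$, because $v$ is transverse to $\Sigma$. The same applies to $b$, and (2) follows.

*Step 5: the class of $\Gamma$.* Regard $\Gamma$ as a map into $\Lambda'$, and continue $\omega$ as a solution beyond its ends. In the $H^1$ norm, $\Gamma(0,s,s')$ differs from $\omega|_{[-T_0/2+s,\;T_0/2-s']}$ by $O(|s|^{3/2}+|s'|^{3/2})$. So $(s,s')\mapsto\Gamma(0,s,s')$ is differentiable at $0$, and its derivative maps onto the plane $\{\xi=0\}$.

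The Hessian vanishes on this plane, so the plane meets $E^+$ only at $0$. Thus $(s,s')\mapsto u(\Gamma(0,s,s'))$ has invertible derivative at $0$. The homotopy $\big(y,u(\Gamma(ty,s,s'))\big)$, $0\le t\le1$, now shows that $\pi\circ\Gamma$ has local degree $\pm1$.

By (6.1), $\Gamma$ represents the only nonzero element of $C_{m+1}(S|_{\Lambda'},\omega)$. With Step 1, this proves (3). ∎

## 7. Proof of Theorem 1.2

Existence was shown after Lemma 4.2. Suppose that the brake orbit is unique, and that either $m=2$ or the orbit is nondegenerate. Lemma 5.2 provides the class $\alpha$. We will show that $\alpha_{2k}^P=0$ for some $k$, contradicting Lemma 5.4.

For small $r$ and $\rho$, the class $\alpha_k^P$ is represented on $B_r\times[-\rho,\rho]^{k+1}$ by
$$\Gamma_k(y,s_0,\dots,s_k)=\Gamma(y,s_0,s_1)*\overline{\Gamma(y,s_2,s_1)}*\Gamma(y,s_2,s_3)*\cdots\qquad(k\text{ factors}).$$
This, and the analogous formula for $\alpha_k^Q$, follow by induction from Propositions 5.3(2) and 6.1. At each step one represents the first factor on a box slightly larger in $y$ and in the parameter of its final point. In particular, how small $r$ and $\rho$ must be does not depend on $k$.

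Fix such values $r_0$ and $\rho$. We make three choices, in this order.

- By Proposition 6.1(1), choose $\eta\in\,]0,A[$ such that $S(\Gamma(y,s,s'))\le A-\eta$ whenever $|y|\le r_0$ and $\max(|s|,|s'|)=\rho$.
- Let $L(y,y',s)$ be the segment from $a(y,s)$ to $a(y',s)$, run at unit Euclidean speed and omitted if $y=y'$. Choose $r\le r_0$ such that its action is less than $\eta$ for all $y,y'\in B_r$ and $|s|\le\rho$.
- By Proposition 6.1(1) again, choose an even $k$ such that $S(\Gamma(y,s,s'))\le A-\eta/k$ whenever $|y|=r$ and $|s|,|s'|\le\rho$.

On the topological ball $W=B_r\times B_r\times[-\rho,\rho]^{2k+1}$, define the continuous map
$$\Theta(y,y',s_0,\dots,s_{2k})=\Gamma_k(y,s_0,\dots,s_k)*L(y,y',s_k)*\Gamma_k(y',s_k,\dots,s_{2k}).$$
Everywhere on $W$ we have $S\circ\Theta<2kA+\eta$.

At a point of $\partial W$, either some $|s_j|$ equals $\rho$, or one of $|y|,|y'|$ equals $r$. In the first case one factor has action at most $A-\eta$. In the second case $k$ factors have action at most $A-\eta/k$ each. In both cases $S\circ\Theta<2kA$. Thus $\Theta$ is a map of pairs
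$$(W,\partial W)\longrightarrow(\Lambda^{(2k+1)A},\Lambda^{2kA}).$$

Its restriction to $\{y=y'\}$ is $\Gamma_{2k}$. So $\alpha_{2k}^P$ lies in the image of $H_{m+2k}(W,\partial W)$. This group is zero, because $\dim W=2m+2k-1>m+2k$. Hence $\alpha_{2k}^P=0$, which is the desired contradiction. ∎

## Appendix A. The concatenation product

*Proof of Proposition 5.3.* For $(q,q')\in\Lambda\times\Lambda$, let $\Delta(q,q')\in\mathbb R^m$ be the final point of $q$ minus the initial point of $q'$. The map $\mu(q,q')=q*(q'+\Delta)$ is defined and continuous on a neighborhood of $\{\Delta=0\}$.

Let $\theta$ be a cocycle that generates $H^m(\mathbb R^m,\mathbb R^m\setminus\{0\})$. For singular chains $c,c'$ in $\Lambda$, subdivide $c\times c'$ finely and set
$$c\bullet c'=\mu_\#\big((c\times c')\frown\Delta^*\theta\big).$$

Only simplices that meet $\{\Delta=0\}$ contribute. Write $|c|*|c'|$ for the compact set of concatenations of composable paths in the two supports. For a sufficiently fine subdivision, $c\bullet c'$ is defined and lies in any prescribed neighborhood of $|c|*|c'|$. Further subdivision changes it by a chain homotopy with the same support property. Since $\theta$ is a cocycle,
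$$\partial(c\bullet c')=\partial c\bullet c'+c\bullet\partial c'. \tag{A.1}$$

The action is additive and the sublevels are open. We therefore obtain products
$$H_*(\Lambda^{jA+\varepsilon},\Lambda^{jA-\varepsilon})\times H_*(\Lambda^{kA+\varepsilon},\Lambda^{kA-\varepsilon})\longrightarrow H_*(\Lambda^{(j+k)A+2\varepsilon},\Lambda^{(j+k)A}),$$
compatible with changes of level. These are the required maps $G_j\times G_k\to G_{j+k}$.

(1) Choose representatives whose boundaries lie in $\Lambda^{(j-1)A+\varepsilon}$ and $\Lambda^{(k-1)A+\varepsilon}$, and apply (A.1).

(2) Near $\{\Delta=0\}$, use the coordinates $(s,p,q)\mapsto(s,q,p-q(0))$ on $J\times C\times|c'|$. Modulo $\{\Delta\ne0\}$, they identify the class of $J\times C\times c'$ with the cross product of $J\times c'$ and the generator of $H_m(\mathbb R^m,\mathbb R^m\setminus\{0\})$. Capping with $\theta$ replaces the last factor by the point $0$. This gives the stated representative. The same argument applies with the roles of the two factors exchanged.

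(3) Represent $\mathbf 1$ by the constant paths of a small duration $\tau$ over a large compact domain $C\subset M$. Choose $C$ so that $\tau V>\varepsilon$ on $\partial C$, and so that its interior contains all endpoints of paths of the other cycle. By (2), multiplication by $\mathbf 1$ on either side adds a pause of duration $\tau$ at one end. Now let the pause shrink to zero.

(4) For $k=0$ this follows from (3). For $k\ge1$, take representatives $c$ in $\Lambda^A\cup\{\omega\}$ and $c'$ in $\Lambda^{kA}\cup\{\omega_k^P,\omega_k^Q\}$. Then
$$|c|*|c'|\subset Y:=\Lambda^{(k+1)A}\cup\{\omega_{k+1}^P\}.$$
The points that the deformation (M1) carries into $Y$ are those that it does not carry to $\omega_{k+1}^Q$. They form an open neighborhood of $Y$, and we may take $c\bullet c'$ inside it. Its class then lies in $G_{k+1}^P$. The case of $Q$ is symmetric. ∎
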